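\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\OPT}{OPT}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\Sup}{S^{\uparrow}}
\newcommand{\Sdown}{S^{\downarrow}}

\title{A Short Proof of the Tight Bound for\\ Online Weighted Tree Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Weighted Tree Augmentation problem (WTAP), an $n$-vertex tree and a set of links with costs are known in advance. Terminal pairs are revealed over time, and links must be bought so that each revealed pair is $2$-edge-connected. Naor, Umboh and Williamson (ICALP 2019) gave a deterministic $O(\log n)$-competitive algorithm, which is best possible. We give a short, self-contained proof of their theorem. In earlier proofs, the main technical step is a refined two-term guarantee for a subproblem on a path, obtained either by extra purchases and a charging scheme or by phases and restarts. We show that this step can be dropped: it is enough to divide the right-hand sides of some dual constraints by $\log n$. The resulting algorithm is a single primal-dual loop with competitive ratio at most $45\log_2 n+15$.
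\end{abstract}

\section{Introduction}

An instance of the \emph{weighted tree augmentation problem} (WTAP) consists of a tree $T=(V,E)$ on $n$ vertices, a set $L\subseteq\binom{V}{2}$ of \emph{links} with costs $c(\ell)\ge 0$, and terminal pairs $(s_i,t_i)$. A set $F\subseteq L$ is feasible if every terminal pair is $2$-edge-connected in $T\cup F$, and we seek a cheapest feasible set. In the online version, the pairs are revealed one at a time. The algorithm must restore feasibility after each arrival, and its purchases are final.

Gupta, Krishnaswamy and Ravi~\cite{GKR12} introduced online WTAP as a step towards online survivable network design. They obtained a competitive ratio of $O(\log^2 n)$ from the online set cover algorithm of Alon et al.~\cite{AAABN09}, and proved that even randomized algorithms have ratio $\Omega(\log n)$. Naor, Umboh and Williamson~\cite{NUW19} closed the gap with a deterministic $O(\log n)$-competitive algorithm. Recently, Garg, Hommelsheim and Lindermayr~\cite{GHL26} extended this bound to the augmentation of graphs of any edge-connectivity, which also gives a second proof for trees.

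\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{NUW19}. Logarithms are to base $2$ throughout.

\begin{theorem}
\label{thm:main}
Online WTAP admits a deterministic polynomial-time algorithm whose competitive ratio is at most $45\log n+15$.
\end{theorem}

\noindent The theorem holds for arbitrary nonnegative costs, and the guarantee has no additive term. The only outside facts used in the proof are Menger's theorem and the concavity of the logarithm.

\subsection{Our Techniques}

\paragraph*{Earlier proofs.}
Naor, Umboh and Williamson decompose the tree into heavy paths~\cite{ST83} and \emph{project} each link onto the paths that it meets. They observe that a link has $O(\log n)$ projections, and that all but one of them are \emph{rooted}, meaning that they start at the top of their path. A basic primal-dual algorithm is $O(\log n)$-competitive on each path, which gives $O(\log^2 n)$ on the tree. To save a logarithm, they design a path algorithm of cost $O(1)\,c(R^*)+O(\log n)\,c(S^*)$, where $R^*$ and $S^*$ are the rooted and non-rooted parts of any feasible solution.

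This refined guarantee is the hard step of both earlier proofs. In~\cite{NUW19}, costs are rounded and the links are pruned. The algorithm then buys links of three types while maintaining charge counters, and the analysis builds a second dual solution from these counters. In~\cite[Section~1.2]{GHL26}, the guarantee comes from a black-box conversion. It runs fresh copies of the basic algorithm in phases with growing budgets, and makes additional purchases between phases. That paper treats a more general problem, but both layers, the basic algorithm and the conversion, remain when its method is specialized to trees.

\paragraph*{Our proof.}
We keep the projections of~\cite{NUW19}, reproving the observation about them in Lemma~\ref{lem:proj}, and we do without the refined guarantee. The proof has two further ingredients.

\begin{enumerate}
\item {\bf Discounting the rooted projections.} This is the new idea. We let a rooted projection become tight once it has collected a $1/\log n$ fraction of its cost. All projections of a link $\ell$ together then collect at most $3c(\ell)$, so the dual is feasible for the whole tree up to a factor of $3$. The discount loses a factor of $\log n$, and so does the basic algorithm, through overlaps between tight projections. However, \emph{no projection suffers both losses}. The rooted projections on a path all overlap, so the costs of those we select grow geometrically and only the last one matters. The non-rooted projections receive no discount.

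\item {\bf Covering the neighbors of a tight projection.} When a projection becomes tight, three links suffice to cover it together with every projection that meets it and costs at most twice as much. This forces the geometric growth just mentioned, with no rounding or pruning. The idea is not new. It is the enlargement step of the Vitali covering lemma, which appears in primal-dual algorithms for clustering, both offline~\cite{CP04} and online~\cite{FK14}. Farthest-reaching ``representative'' links are also used in place of pruning in~\cite{GHL26}.
\end{enumerate}

\subsection{Other Related Work}

Online WTAP on a path contains the parking permit problem of Meyerson~\cite{M05}, for which Coester and Turoczy~\cite{CT26} give an optimal deterministic primal-dual algorithm. Garg and Subramanian~\cite{GS26} obtained a ratio of $O(\log n)$ for unweighted online connectivity augmentation in general graphs. Hathcock, Subramanian, Umboh and Zlatin~\cite{HSUZ26} obtained a randomized ratio of $O(\log n\log\log n)$ for the weighted problem when individual minimum cuts arrive.

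\subsection{Organization of the Paper}

Section~\ref{sec:prelim} sets up the covering formulation and the path decomposition. Section~\ref{sec:prices} defines the discounted prices and derives a lower bound on the optimum from them. Section~\ref{sec:alg} gives the algorithm and its analysis.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Notation.}
Let $P(u,v)$ be the edge set of the $u$--$v$ path in $T$, and let $P(\ell)=P(u,v)$ for a link $\ell=(u,v)$. The link $\ell$ \emph{covers} the edges of $P(\ell)$. For $y\colon E\to\mathbb{R}_{\ge0}$ and $A\subseteq E$, we write $y(A)=\sum_{e\in A}y(e)$. The cost of an optimal offline solution is $\OPT$.

\paragraph*{Simplifying assumptions.}
We assume that $n\ge2$ and that a feasible solution exists. By Menger's theorem, $s$ and $t$ are $2$-edge-connected in the multigraph $T\cup F$ if and only if no single edge separates them. An edge separates them exactly when it lies in $P(s,t)$ and no link of $F$ covers it. We may therefore replace each arriving pair $(s,t)$ by the edges of $P(s,t)$, presented in any order. From now on, a \emph{request} is a tree edge, and a solution is feasible if it covers every request.

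\paragraph*{Path decomposition.}
We use the decomposition of Sleator and Tarjan~\cite{ST83}. Root $T$ at any vertex. At each vertex that has children, choose one child with a largest subtree and call the edge to that child \emph{heavy}. All other edges are \emph{light}. Descending a light edge at least halves the number of vertices in the current subtree, so a downward path has at most $\log n$ light edges.

Now group each heavy edge with the edge directly above it, if there is one. Since an edge has at most one heavy edge directly below it, this partitions $E$ into a family $\paths$ of downward paths. Each path of $\paths$ contains at most one light edge, since only its top edge can be light.

\section{Discounted Prices for Projections}
\label{sec:prices}

\begin{definition}[Projections and Prices]
The \emph{projections} of a link $\ell$ are the nonempty sets $S=P(\ell)\cap Q$ with $Q\in\paths$. A projection is \emph{rooted} if it contains a light edge, and \emph{non-rooted} otherwise. Its \emph{cost} is $c(S)=c(\ell)$, and its \emph{price} is
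\[
p(S)=\begin{cases} c(S)/\log n & \text{if $S$ is rooted,}\\ c(S) & \text{if $S$ is non-rooted.}\end{cases}
\]
\end{definition}

Each projection is a subpath of a path of $\paths$, and the projections of $\ell$ partition $P(\ell)$. Projections of different links are regarded as different, even if they have the same edges.

\begin{lemma}
\label{lem:proj}
The prices of the projections of a link $\ell$ sum to at most $3c(\ell)$.
\end{lemma}

\begin{proof}
Let $a$ be the highest vertex of $P(\ell)$. Then $P(\ell)$ consists of at most two downward paths from $a$, so it has at most $2\log n$ light edges. Hence $\ell$ has at most $2\log n$ rooted projections, of total price at most $2c(\ell)$.

It remains to see that $\ell$ has at most one non-rooted projection. The top edge $f$ of such a projection is heavy. If the upper endpoint of $f$ were not $a$, then the edge directly above $f$ would lie in $P(\ell)$ and in the same path of $\paths$ as $f$, so $f$ would not be the top edge. Thus $f$ is the unique heavy edge going down from $a$, and $f$ lies in only one projection of $\ell$.
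\end{proof}

The next lemma is weak duality for the covering LP.

\begin{lemma}
\label{lem:dual}
Suppose that $y\colon E\to\mathbb{R}_{\ge0}$ is positive only on requests, and that $y(S)\le p(S)$ for every projection $S$. Then $y(E)\le 3\OPT$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:proj}, $y(P(\ell))\le 3c(\ell)$ for every link $\ell$. An optimal solution $F^*$ covers every request, so $y(E)\le\sum_{\ell\in F^*}y(P(\ell))\le 3c(F^*)$.
\end{proof}

\section{A Primal-Dual Algorithm for Online Tree Augmentation}
\label{sec:alg}

\subsection{Algorithm}

Call a projection $S$ \emph{tight} if $y(S)=p(S)$. A \emph{neighbor} of $S$ is a projection $S'$ that shares an edge with $S$ and has $c(S')\le 2c(S)$. All neighbors of $S$ lie on the same path of $\paths$ as $S$, and $S$ is one of them. Algorithm~\ref{alg:main} is the entire algorithm; ties are broken in any fixed way.

\begin{algorithm}[ht]
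\caption{Online weighted tree augmentation}
\label{alg:main}
\begin{algorithmic}[1]
\STATE $F\leftarrow\emptyset$; $y\leftarrow 0$
\FOR{each request $e$ that is not covered by $F$ on arrival}
\STATE Raise $y(e)$, possibly by zero, until a projection containing $e$ is tight
\STATE \emph{Select} one tight projection $S$ containing $e$
\STATE Let $\Sup$ and $\Sdown$ be neighbors of $S$ that reach highest and lowest, respectively
\STATE Add the links of $S$, $\Sup$ and $\Sdown$ to $F$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Since the instance is feasible, some projection contains $e$, so each iteration is well defined and covers its request. There are fewer than $n$ iterations, each taking polynomial time. The variables $y(e)$ never decrease, and $y(S)\le p(S)$ holds throughout for every projection $S$. In particular, a tight projection stays tight.

\subsection{Analysis of Algorithm}

From here on, $y$ denotes the final dual solution and $Y=y(E)$. Let $\Sel_r$ and $\Sel_{nr}$ be the sets of selected projections that are rooted and non-rooted, respectively. We first show that overlapping selections double in cost (Lemma~\ref{lem:double}). We then use this to bound the costs of $\Sel_r$ and $\Sel_{nr}$ in terms of $Y$ (Lemmas~\ref{lem:rooted} and~\ref{lem:nonrooted}).

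\begin{lemma}
\label{lem:double}
If $S'$ is selected in a later iteration than $S$ and shares an edge with $S$, then $c(S')>2c(S)$.
\end{lemma}

\begin{proof}
Both $\Sup$ and $\Sdown$ meet $S$, so $\Sup\cup S\cup\Sdown$ is a subpath. By the choice of $\Sup$ and $\Sdown$, it contains every neighbor of $S$. All neighbors of $S$ are therefore covered by the end of the iteration that selects $S$. But $S'$ contains an uncovered request when it is selected, so it is not a neighbor of $S$.
\end{proof}

\begin{lemma}
\label{lem:rooted}
$\sum_{S\in\Sel_r}c(S)\le 2Y\log n$.
\end{lemma}

\begin{proof}
Consider a path $Q\in\paths$ on which some rooted projection is selected, and let $S$ be the last one. All rooted projections on $Q$ contain the unique light edge of $Q$. By Lemma~\ref{lem:double}, the selected ones have total cost at most $(1+\frac12+\frac14+\cdots)\,c(S)=2c(S)$. Since $S$ is tight, $c(S)=y(S)\log n\le y(Q)\log n$. The paths of $\paths$ are edge-disjoint, so summing over $Q$ proves the lemma.
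\end{proof}

\begin{lemma}
\label{lem:nonrooted}
$\sum_{S\in\Sel_{nr}}c(S)\le Y(1+\log n)$.
\end{lemma}

\begin{proof}
Every $S\in\Sel_{nr}$ is tight, so $c(S)=y(S)$. We may thus assume that $Y>0$. Let $E^+$ be the set of edges with $y(e)>0$, and for $e\in E^+$ let $\lambda(e)$ be the number of projections in $\Sel_{nr}$ that contain $e$. The costs of these projections lie between $y(e)$ and $Y$, so Lemma~\ref{lem:double} gives $\lambda(e)\le 1+\log(Y/y(e))$. Hence
\[
\sum_{S\in\Sel_{nr}}c(S)=\sum_{e\in E^+}\lambda(e)\,y(e)
\le Y+Y\sum_{e\in E^+}\frac{y(e)}{Y}\log\frac{Y}{y(e)}
\le Y+Y\log|E^+|,
\]
where the last step uses the concavity of the logarithm, with weights $y(e)/Y$ that sum to $1$. Finally, $|E^+|<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The iteration that selects $S$ spends at most $c(S)+c(\Sup)+c(\Sdown)\le 5c(S)$, and by Lemma~\ref{lem:double} no projection is selected twice. Lemmas~\ref{lem:rooted} and~\ref{lem:nonrooted}, followed by Lemma~\ref{lem:dual}, give
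\[
c(F)\le 5\sum_{S\in\Sel_r\cup\Sel_{nr}}c(S)\le 5(3\log n+1)\,Y\le(45\log n+15)\OPT.\qedhere
\]
\end{proof}

{\small
\begin{thebibliography}{AAABN09}

\bibitem[AAABN09]{AAABN09}
N.~Alon, B.~Awerbuch, Y.~Azar, N.~Buchbinder, and J.~Naor.
The online set cover problem.
\emph{SIAM J. Comput.}, 39(2):361--370, 2009.

\bibitem[CP04]{CP04}
M.~Charikar and R.~Panigrahy.
Clustering to minimize the sum of cluster diameters.
\emph{J. Comput. Syst. Sci.}, 68(2):417--441, 2004.

\bibitem[CT26]{CT26}
C.~Coester and A.~Turoczy.
Primal-dual online algorithms for the parking permit problem.
In \emph{ESA}, 2026. arXiv:2607.08262.

\bibitem[FK14]{FK14}
D.~Fotakis and P.~Koutris.
Online sum-radii clustering.
\emph{Theor. Comput. Sci.}, 540:27--39, 2014. arXiv:1109.5325.

\bibitem[GHL26]{GHL26}
M.~Garg, F.~Hommelsheim, and A.~Lindermayr.
Optimal online weighted connectivity augmentation.
arXiv:2610.42046, 2026.

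\bibitem[GKR12]{GKR12}
A.~Gupta, R.~Krishnaswamy, and R.~Ravi.
Online and stochastic survivable network design.
\emph{SIAM J. Comput.}, 41(6):1649--1672, 2012.

\bibitem[GS26]{GS26}
M.~Garg and A.~Subramanian.
Online connectivity augmentation.
In \emph{SODA}, 2026. arXiv:2606.18160.

\bibitem[HSUZ26]{HSUZ26}
D.~Hathcock, A.~Subramanian, S.~W. Umboh, and M.~Zlatin.
Weighted and unweighted online connectivity augmentation via geometric hitting set.
arXiv:2611.08570, 2026.

\bibitem[Mey05]{M05}
A.~Meyerson.
The parking permit problem.
In \emph{FOCS}, 2005.

\bibitem[NUW19]{NUW19}
J.~Naor, S.~W. Umboh, and D.~P. Williamson.
Tight bounds for online weighted tree augmentation.
In \emph{ICALP}, LIPIcs 132, pages 88:1--88:14, 2019. arXiv:1904.11777.

\bibitem[ST83]{ST83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. Syst. Sci.}, 26(3):362--391, 1983.

\end{thebibliography}
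}

\end{document}
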